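# Fully polynomial homology for K(ℤ,1), and the complexity of simplicial Eilenberg–MacLane spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krčál, Matoušek and Sergeraert constructed a reduction of the bar complex of ℤ that can be evaluated on an $n$-bit $k$-simplex in time $n^{O(k)}$ for fixed $k$. We give an explicit reduction whose running time is polynomial in $n$ and $k$ together. For every fixed finitely generated abelian group $\pi$ and every $m$, we give a reduction for $K(\pi,m)$ whose homotopy has $O_k(n)$ terms. This order is optimal for $K(\mathbb Z,1)$. Finally, for $\pi\neq0$, a reduction polynomial in both $n$ and $k$ exists if and only if $m=1$ and $\pi\cong\mathbb Z^r\times\mathbb Z/2^e$.

## 1. Introduction

We write $C(X)$ for the normalized integral chain complex of a simplicial set $X$; cochains are also normalized. Chains are stored as lists of simplices with binary coefficients, and $|c|$ is the number of simplices in a chain $c$. For an operator $H$ of degree one, put $[d,H]=dH+Hd$. The notation $\tilde O$ hides polylogarithmic factors.

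A *reduction* $(f,g,h)$ from $C$ to $E$ consists of chain maps $f:C\to E$, $g:E\to C$ and a homotopy $h$ with
$$fg=1,\qquad [d,h]=1-gf,\qquad fh=0,\quad hg=0,\quad hh=0 .$$
Throughout, $E$ is free of finite rank in each degree.

Let $\pi$ be a finitely generated abelian group and $m\ge1$. We use the standard model $K(\pi,m)$, whose $k$-simplices are the cocycles in $Z^m(\Delta^k;\pi)$. For $m=1$ these are the bar symbols $[a_1|\cdots|a_k]$. The bit size of a simplex is denoted by $n$.

### Previous results

- The classical contraction of $C(K(\mathbb Z,1))$, due to Eilenberg and Mac Lane, has exponentially many terms in $n$ (see [KMS, §1]).
- Krčál, Matoušek and Sergeraert [KMS] obtained a reduction computable in polynomial time for each fixed $k$. It comes from a discrete vector field. They bound the number of simplices reachable from a given one by $O_k(n^{2k})$, and indicate examples where it is at least $(n/k^2)^k$. They ask whether another field is significantly better, or whether there is a good general lower bound.
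- Using that reduction as a subroutine, Čadek, Krčál, Matoušek, Vokřínek and Wagner [ČKMVW] obtained polynomial-time homology for all $K(\pi,m)$, with $\pi$ part of the input. Again the degree of the polynomial may depend on $k$.

I know of no later improvement of these bounds.

### New results

Let $E=\mathbb Z[\,]\oplus\mathbb Z[1]$, with zero differential, and let $g:E\to C(K(\mathbb Z,1))$ be the inclusion. Put $f[\,]=[\,]$, $f[a]=a[1]$, and $f=0$ in higher degrees. For $\sigma=[a_1|\cdots|a_k]$, let $L\le n$ be the bit length of $|a_1|+\dots+|a_k|$.

**Theorem 1.** There is an explicit homotopy $H$ on $C(K(\mathbb Z,1))$ with $[d,H]=1-gf$, $fH=0$ and $Hg=0$, such that
$$|H\sigma|\le 20(k+2)^2L .$$
The chain $H\sigma$ is computable in time $\tilde O(k^3L^2)$. With $h=HdH$, the triple $(f,g,h)$ is a reduction, $|h\sigma|=O(k^5L^2)$, and $h\sigma$ is computable in time $\tilde O(k^6L^3)$. All implied constants are absolute.

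In particular, cycles of dimension $k\geq 2$ in $K(\mathbb Z,1)$ can be filled in polynomial time even when $k$ is part of the input.

**Theorem 2.**

(a) For every $\pi$ and $m$ there is a reduction of $C(K(\pi,m))$ such that, on $k$-simplices $\sigma$ of size $n$, we have $|h\sigma|=O(n)$, and $f\sigma$, $h\sigma$ are computable in time $\tilde O(n^3)$. Only the constant factors depend on $\pi,m,k$.

(b) For every $k\ge1$ there is $c_k>0$ with the following property. For every reduction of $C(K(\mathbb Z,1))$ and all large $n$, some $k$-simplex $\sigma$ of size at most $n$ has $|h\sigma|\ge c_kn$.

So homology computations in a fixed Eilenberg–MacLane space are fixed-parameter tractable in the dimension. By contrast, computing $\pi_k$ of an input space is W[1]-hard [M]. Some restriction on $\pi$ is necessary in (a), since $H_k(\mathbb Z^r)$ has rank $\binom rk$.

Call an operator *efficient* if one algorithm evaluates it on basis elements of degree $k$ and size $n$ in time polynomial in $k+n$. Say that $X$ has *fully polynomial homology* if $C(X)$ has a reduction with efficient $f,g,h$ to a complex $E$ whose basis and differential in degree $k$ are computable in time polynomial in $k$.

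**Theorem 3.** Fix $\pi\ne0$ and $m\ge1$. Then $K(\pi,m)$ has fully polynomial homology if and only if $m=1$ and $\pi\cong\mathbb Z^r\times\mathbb Z/2^e$ for some $r,e\ge0$. In all other cases there are $\ell\ge1$ and $c>1$ such that, for every reduction and every $t$, the chains in $g(E_{t\ell})$ together involve at least $c^t$ simplices.

The lower bounds are unconditional. Our reductions are not built from vector fields. Theorem 2 therefore settles the dependence on $n$ for reductions, which is what the field in [KMS] is used to produce. I do not settle the question for vector fields themselves.

### Prisms

For a set $V$, let $\langle V\rangle$ be the simplicial set of all tuples $(x_0,\dots,x_k)$ in $V$. Faces delete entries, and a tuple is degenerate when two consecutive entries agree. For maps $\alpha,\beta:V\to W$, the prism operator
$$\Pi(\alpha,\beta)(x_0,\dots,x_k)=\sum_{i=0}^k(-1)^i(\alpha x_0,\dots,\alpha x_i,\beta x_i,\dots,\beta x_k)$$
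is well defined on normalized chains and satisfies $[d,\Pi(\alpha,\beta)]=\beta-\alpha$.

We identify $K(\pi,1)$ with $\langle\pi\rangle/\pi$ by $a_i=x_i-x_{i-1}$, and write $[x]$ for the translation class of a tuple $x$.

## 2. Proof of Theorem 1

Multiplication by $N$ is homotopic to the sum of the $N$ roundings to the cosets of $N\mathbb Z$. On a $k$-simplex this sum has at most $k+1$ distinct terms, and for large $N$ it factors through a very small complex. We combine powers of 2 and of 3 by Bézout's identity. This is a chain-level use of the classical transfer argument with coprime indices [B, III.9–10].

For later use we work in $C=C(K(\mathbb Z\times\pi',1))$, where $\pi'$ is a fixed finitely generated abelian group. Theorem 1 needs only $\pi'=0$. All formulas below act on the $\mathbb Z$-coordinate of each vertex and leave the $\pi'$-coordinate unchanged. Let $\operatorname{diam}[x]$ be the largest $\mathbb Z$-coordinate minus the smallest. Let $J$ be the simplicial subset of simplices of diameter at most 1.

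### 2.1 Rounding operators

For $N\ge1$ define chain maps
$$D_N[x]=[Nx],\qquad T_N[x]=\sum_{r=0}^{N-1}\Big[\Big\lfloor\frac{x+r}N\Big\rfloor\Big],\qquad R_N=D_NT_N .$$
The $r$-th summand of $T_N[x]$ depends only on $r$ modulo $N$, so translating $x$ permutes the summands. Thus $T_N$ is well defined. The identity
$$\Big\lfloor\frac{\lfloor(x+r)/N\rfloor+s}{M}\Big\rfloor=\Big\lfloor\frac{x+r+Ns}{MN}\Big\rfloor$$
gives $T_MT_N=T_{MN}$.

Translate so that $x_0=0$. As $r$ runs from $0$ to $N-1$, each of the other $k$ rounded coordinates changes at most once. Hence
$$|T_N\sigma|\le k+1. \tag{1}$$
These simplices and their multiplicities are found by sorting the residues of the $x_i$ modulo $N$.

Let $\varepsilon$ be the chain map that sets all $\mathbb Z$-coordinates to $0$. Suppose $N\ge\operatorname{diam}[x]$, and translate so that the least coordinate is $0$. Then
$$T_N[x]=\sum_{t=1}^N[\mathbf 1_{x\ge t}],$$
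and the terms with $t>\operatorname{diam}[x]$ equal $\varepsilon[x]$. So
$$T\sigma:=T_N\sigma-(N-1)\varepsilon\sigma\qquad\big(N\ge\max(1,\operatorname{diam}\sigma)\big)$$
does not depend on $N$.

Faces do not increase the diameter, so $T$ is a chain map. It takes values in $C(J)$, and taking $N=1$ shows that it is the identity there. Thus $T^2=T$. Also $\varepsilon T_N=N\varepsilon$, so $\varepsilon T=\varepsilon$. Consequently
$$T_N(1-T)\sigma=\big(T+(N-1)\varepsilon\big)(1-T)\sigma=0\qquad\text{if }N\ge\operatorname{diam}\sigma. \tag{2}$$

For $p\in\{2,3\}$ put $\rho_r(x)=p\lfloor(x+r)/p\rfloor-r$. This depends only on $r$ modulo $p$, and $\rho_r(x+1)=\rho_{r+1}(x)+1$. Therefore
$$P_p=\sum_{r=0}^{p-1}\Pi(\rho_r,\mathrm{id})$$
is well defined on $C$. It has at most $p(k+1)$ terms on a $k$-simplex, and $[d,P_p]=p-R_p$. It follows that $[d,D_NP_pT_N]=pR_N-R_{pN}$.

For $M=p^j$ put
$$Q(N,M)=\sum_{t=0}^{j-1}p^{\,j-1-t}\,D_{Np^t}P_pT_{Np^t}.$$
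By telescoping,
$$[d,Q(N,M)]=MR_N-R_{MN}. \tag{3}$$

### 2.2 Combining the two primes

For $i\ge0$ let $u_i=2^{2^i}$ and $v_i=3^{2^i}$. Define integers $\alpha_i,\beta_i$ by $\alpha_iu_i+\beta_iv_i=1$ and $0<\beta_i<u_i$. Put
$$A_i=\alpha_iR_{u_i}+\beta_iR_{v_i}.$$
Then $A_0=R_3-R_2$, so $G_{-1}:=P_3-P_2$ satisfies $[d,G_{-1}]=1-A_0$.

Subtracting consecutive Bézout identities gives an integer $\gamma_i$ with
$$\alpha_i=\alpha_{i+1}u_i+\gamma_iv_i,\qquad \beta_i=\beta_{i+1}v_i-\gamma_iu_i .$$
Define
$$G_i=\alpha_{i+1}Q(u_i,u_i)+\beta_{i+1}Q(v_i,v_i)+\gamma_i\big(Q(u_i,v_i)-Q(v_i,u_i)\big).$$
When we apply (3), the two terms $R_{u_iv_i}$ cancel, and we get $[d,G_i]=A_i-A_{i+1}$.

**Proposition 4.** The sum $U=\sum_{i\ge-1}G_i(1-T)$ is finite on each simplex. The operators $T$ and $U$ are efficient, and $[d,U]=1-T$.

*Proof.* Suppose $\operatorname{diam}\sigma<2^L$ with $L\ge1$. Let $I\ge0$ be least with $u_I\ge\operatorname{diam}\sigma$. Then $2^I<2L$.

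Every $T_N$ occurring in $G_i$ or $A_i$ has $N\ge u_i$. By (2), the operators $G_i(1-T)$ and $A_i(1-T)$ vanish on $\sigma$ and on its faces for $i\ge I$. Hence
$$[d,U]\sigma=(1-A_I)(1-T)\sigma=(1-T)\sigma .$$

For each $p\in\{2,3\}$, the sum $\sum_{i=-1}^{I-1}G_i$ contains $2^{I+1}-1<4L$ operators of the form $D_NP_pT_N$. All the numbers $N$ and all coefficients have $O(L)$ bits, and the coefficients come from Euclid's algorithm. Efficiency now follows from (1). ∎

### 2.3 Completing the proof

Let $\pi'=0$. In each dimension $k\ge1$, $J$ has two nondegenerate simplices, $e_k^+=[0,1,0,\dots]$ and $e_k^-=[1,0,1,\dots]$. They satisfy $de_1^\pm=0$ and
$$de_k^\pm=e_{k-1}^\mp+(-1)^ke_{k-1}^\pm\qquad(k\ge2).$$
Put $\kappa e_k^-=e_{k+1}^+$, $\kappa e_k^+=0$, and $\kappa=0$ in degree $0$. Substitution gives $[d,\kappa]=1-gf$ on $C(J)$.

Since $\sum_{r=0}^{N-1}\lfloor(a+r)/N\rfloor=a$, we have $fT=f$. Therefore
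$$H=U+\kappa T$$
satisfies $[d,H]=1-gf$. It vanishes on the vertex and on $e_1^+$, so $Hg=0$. Its image lies in degrees at least 2, so $fH=0$.

In positive degrees $\varepsilon=0$, so $T_NT=T$. Thus $T_N(1-T)\sigma$ has at most $k+3$ terms. The count in Proposition 4 gives
$$|H\sigma|\le(4L-1)(2+3)(k+1)(k+3)+1\le20(k+2)^2L .$$
The computation takes $O(k^3L)$ arithmetic operations on $O(L)$-bit integers, together with sorting. This is time $\tilde O(k^3L^2)$.

Passing to $h=HdH$ is the standard way to obtain the last side condition [LS]. From $fd=0$ we get $dHd=d$, so $[d,h]=[d,H]$. From $fH=0$ and $Hg=0$ we get $dHH=H-HdH=HHd$. Hence $hh=H(dHH)dH=HHHddH=0$.

A nondegenerate $\sigma$ has $k<2^L$, so every simplex of $dH\sigma$ again has parameter $O(L)$. There are $O(k^3L)$ such simplices. Applying the bounds for $H$ to each of them gives the bounds for $h$. ∎

## 3. From homotopies to reductions

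The remaining constructions give a homotopy from the identity to a map of small rank. The next lemma turns this into a reduction.

A complex is *based* if it is nonnegatively graded and free with a chosen basis. A *finite matrix* is a map $C_k\to C_l$ that kills all but finitely many basis elements.

**Lemma 5.** Let $C$ be based. Suppose that $\varphi=1-[d,H]$ maps each $C_k$ into the span $M_k$ of a finite set of basis elements. Then there is a reduction onto a subcomplex $E$, with $g$ the inclusion, in which $f_k$ and $h_k$ are expressions of absolutely bounded length in $H$, $d$ and finite matrices.

If $H$ and $d$ are efficient and the finite sets can be listed in time polynomial in $k$, then the reduction is fully polynomial.

*Proof.* Every cycle $z$ satisfies $z=\varphi z+dHz$.

*The subcomplex.* Let $Z_k=M_k\cap\ker d$ and $B_k=M_k\cap dC_{k+1}$. A cycle $z\in Z_k$ lies in $B_k$ if and only if $\varphi z=dw$ for some $w\in M_{k+1}$. In that case $z=d(w+Hz)$.

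Choose such fillings for a basis of $B_k$, and let $W_{k+1}$ be their span, with $W_0=0$. Then $d:W_{k+1}\to B_k$ is an isomorphism, and $E_k=Z_k\oplus W_k$ defines a subcomplex.

The quotient $C_k/E_k$ is torsion-free. Indeed, suppose $Nc=z+w$ with $N\neq0$, $z\in Z_k$ and $w\in W_k$. Then $dc\in B_{k-1}$, so $dc=dw'$ with $w'\in W_k$. It follows that $w=Nw'$ and $c-w'\in Z_k$. Hence there is a finite matrix $p$ projecting $C_k$ onto $E_k$.

*Filling relative cycles.* Call $c\in C_k$ a relative cycle if $dc\in E_{k-1}$. Then $dc\in B_{k-1}$, so $dc=dw$ with $w\in W_k$, and
$$c-dH(c-w)=w+\varphi(c-w)\in E_k. \tag{4}$$
Let $p'$ be the coordinate projection onto $M_{k-1}$. The map $\theta=\varphi+Hp'd$ sends $C_k$ into the span $\Lambda_k$ of a finite set of basis elements.

The relative cycles in $\Lambda_k$ form the kernel of $(1-p)d$, hence a direct summand. Apply (4) to a basis of this summand. We obtain a finite matrix $t$ such that $c-dtc\in E_k$ for every relative cycle $c\in\Lambda_k$.

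Put $s=H+t\theta$. For any relative cycle $c$, the chain $\theta c=c-dHc$ is a relative cycle in $\Lambda_k$. Therefore $c-dsc=\theta c-dt\theta c\in E_k$.

*The reduction.* Identify $C/E$ with $\ker p$, with differential $d'=(1-p)d$, and put $s'=(1-p)s$. We have shown that $d's'z=z$ for every $d'$-cycle $z$. In particular, on $\ker p$ the map $1-s'd'$ takes values in $d'$-cycles. Define
$$h=s'(1-s'd')(1-p),\qquad f=1-[d,h].$$
On $\ker p$ we have $d'h=1-s'd'$ and $hd'=s'd'$, so $d'h+hd'=1$. We also have $hh=0$, because $(1-s'd')s'z=0$ for $d'$-cycles $z$.

Since $h$ vanishes on $E$, the map $f$ takes values in $E$ and is the identity there. Finally, $fh=h-hd'h=0$.

*Complexity.* In degree $k$ the construction uses only boundedly many neighbouring degrees. It consists of a bounded number of rounds, each of which evaluates $H$ or $d$ on a list of chains, or computes kernels, solutions or complements over $\mathbb Z$. The latter operations take polynomial time [KB]. This proves the last assertion. ∎

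## 4. Proof of Theorem 2

### 4.1 Rounded subdivision

Let $\pi=\mathbb Z^r\oplus F$ with $F$ finite, and let $X=K(\pi,m)$. Constants in §4.1 and §4.2 may depend on $\pi$, $m$ and the degree.

Let $v_1,\dots,v_k$ be the standard basis of $\mathbb R^k$. Realize $\Delta^k$ with vertices $e_i=v_1+\dots+v_i$ for $0\le i\le k$.

Extend $u\in X_k$ to an alternating cocycle $\bar u$ on $\langle\{e_0,\dots,e_k\}\rangle$, with value zero on tuples having a repetition. Let $\Omega_u$ be the $\mathbb R^r$-valued alternating $m$-form on $\mathbb R^k$ for which $\Omega_u(e_{i_1}-e_0,\dots,e_{i_m}-e_0)$ is the $\mathbb Z^r$-part of $\bar u(e_0,e_{i_1},\dots,e_{i_m})$. Then
$$\omega_u(p_0,\dots,p_m)=\Omega_u(p_1-p_0,\dots,p_m-p_0)$$
is a cocycle on $\langle\mathbb R^k\rangle$. On tuples of vertices it equals the $\mathbb Z^r$-part of $\bar u$, because a cocycle is determined by its values on tuples starting with $e_0$.

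We give forms the maximum norm of their coordinates in the basis $(v_i)$. Permutations of this basis act as isometries. The form $\Omega_u$ has integer coordinates and determines $u$ up to $O(1)$ choices. So a ball of bounded radius contains the forms of only $O(1)$ simplices.

Let $V_k=\{(e_i+e_j)/2:i\le j\}$, and define $\lambda:V_k\to V_k$ by $\lambda((e_i+e_j)/2)=e_j$. On $\langle V_k\rangle$ put
$$b_u=\omega_u\circ\Pi(\lambda,\mathrm{id}),\qquad \hat u=\lambda^*\bar u+\delta\lfloor b_u\rfloor .$$
Here $b_u$ is an $(m-1)$-cochain, and the floor is taken coordinatewise, with values in $\mathbb Z^r\subset\pi$. Thus $\hat u$ is a $\pi$-valued cocycle, that is, a simplicial map $\langle V_k\rangle\to X$. It has three properties.

1. It is natural for monotone maps $[l]\to[k]$, since every ingredient is.
2. It restricts to $u$ on $\Delta^k$. Indeed, $\lambda$ fixes the $e_i$, so the prism is degenerate there.
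3. The values of its $\mathbb Z^r$-part differ from those of $\omega_u$ by at most $m+1$ in each coordinate, since $\delta b_u=\omega_u-\lambda^*\omega_u$.

By property 3, every simplex $\tau=\hat u(p_0,\dots,p_l)$ satisfies
$$\|\Omega_\tau-A^*\Omega_u\|=O(1),\qquad\text{where }A:\mathbb R^l\to\mathbb R^k,\quad Av_i=p_i-p_{i-1}. \tag{5}$$

We use the edgewise subdivision of $\Delta^k$ [EG], which was also used for quantitative chain homotopies in bar complexes by Lim [L]. Its simplices are the tuples $\big((e_{i_t}+e_{j_t})/2\big)_{t=0}^l$ with
$$i_0\le\dots\le i_l\le j_0\le\dots\le j_l .$$
It triangulates $\Delta^k$, naturally in $[k]$. It has $2^k$ top simplices, and the consecutive edge vectors of each are $v_1/2,\dots,v_k/2$ in some order.

Let $\mathrm{sd}_k$ be its oriented fundamental chain. Its boundary is the alternating sum of the copies of $\mathrm{sd}_{k-1}$ on the faces. Also $\lambda\,\mathrm{sd}_k=(e_0,\dots,e_k)$, since only the simplex with all $i_t=0$ has nondegenerate image. Define
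$$Su=\hat u_*(\mathrm{sd}_k),\qquad \Gamma u=\hat u_*\big(\Pi(\mathrm{id},\lambda)\,\mathrm{sd}_k\big).$$
Both vanish on degenerate $u$, by naturality and because the subdivision of $\Delta^{k-1}$ has no nondegenerate $k$-simplices. Properties 1 and 2 and the prism identity give
$$[d,\Gamma]=1-S .$$
In particular, $S$ is a chain map.

By (5), there is a constant $c$ such that each simplex of $Su$ has its form within $c$ of $2^{-m}w^*\Omega_u$, for some permutation $w$. Induction and the bound $c(1+2^{-m}+2^{-2m}+\cdots)\le2c$ give the key estimate: for every $j\ge 0$ and every simplex $\tau$ of $S^ju$,
$$\|\Omega_\tau-2^{-jm}w^*\Omega_u\|\le2c\quad\text{for some permutation }w. \tag{6}$$
So $|S^ju|=O(1)$, uniformly in $j$.

### 4.2 Proof of part (a)

In each degree, let $q$ be the coordinate projection onto the finitely many simplices with $\|\Omega_\tau\|\le2c+1$. By (6), $(1-q)S^ju=0$ once $2^j\ge\|\Omega_u\|$. Hence
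$$H=\sum_{j\ge0}\Gamma(1-q)S^j$$
has $O(n)$ nonzero summands on a simplex of size $n$. Taking $N$ large enough for $u$ and its faces, we get
$$(1-[d,H])u=S^Nu+(d\Gamma q+\Gamma qd)\sum_{j<N}S^ju .$$
The right side is supported in a finite set depending only on the degree. So Lemma 5 gives a reduction.

Call an operator $\Phi:C_k\to C_l$ *tame* if there are a constant $c'$ and a finite set $\mathcal L$ of linear maps between the spaces of forms, such that for all $u$ every simplex of $\Phi u$ has its form within $c'$ of
$$\{2^{-j}\ell(\Omega_u):j\ge0,\ \ell\in\mathcal L\}. \tag{7}$$
Only $O(n)$ simplices satisfy this condition, because all but $O(n)$ of the points (7) lie in the unit ball. Each of these simplices has size $O(n)$.

Sums of tame operators are tame. So are composites, by composing the linear maps and using the triangle inequality. The operators $d$ and $\Gamma$ are tame by (5), finite matrices are tame with $\mathcal L=\{0\}$, and $H$ is tame by (6). Hence $h$ is tame, and $|hu|=O(n)$.

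To evaluate $h$ or $f$, follow the expression from Lemma 5. Apply each $H$ by iterating $S$ on the whole current chain and collecting like terms. This takes $O(n)$ applications of $S$, $\Gamma$, $d$ and finite matrices.

By (6), every intermediate chain is supported within a bounded distance of a set of the form (7), so it has $O(n)$ terms. Each application multiplies the sum of the absolute values of the coefficients by at most a constant, so the coefficients have $O(n)$ bits. Each application therefore costs $\tilde O(n^2)$, and the total is $\tilde O(n^3)$. ∎

### 4.3 Proof of part (b)

Let $M\ge2$ and $a_i=M^{i-1}$. For $k\ge2$ put
$$z=\sum_{w}\operatorname{sgn}(w)\,[a_{w(1)}|\cdots|a_{w(k)}],$$
summed over all permutations. This is a shuffle product of 1-cycles, hence a cycle. For $k=1$ put $z=[a_2]-M[a_1]$. In both cases $z=dy$ for some chain $y$.

Then $z=dc$ with $c=hz+gfy$. The chain $gfy$ is supported in a finite set independent of $M$. The chain $z$ has $O_k(1)$ simplices, each of size $O_k(\log M)$. It therefore suffices to show that every $c$ with $dc=z$ has $|c|=\Omega_k(\log M)$.

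Let $Y$ be the simplicial subset generated by the simplices of $c$. The rational 1-cocycles on $Y$ are the solutions of a system of at most $\rho=\binom{k+2}{3}|c|$ integer equations, one for each triangle. Each row has $\ell_1$-norm at most 3.

Put $k'=\max(k,2)$. We claim that all cocycles $\psi$ satisfy a common nontrivial relation
$$\sum_{i=1}^{k'}\mu_i\,\psi[a_i]=0 .$$
For $k=1$, this is $\psi(z)=0$. For $k\ge2$, it holds because any $k$ cocycles satisfy
$$\det\big(\psi_i[a_j]\big)=(\psi_1\smile\dots\smile\psi_k)(z)=0 .$$

The vector $\mu$ lies in the row space of the system. Choose it with minimal support. By Cramer's rule, a vector of minimal support in a row space is proportional to a vector of minors. So we may take the $\mu_i$ to be integers with $|\mu_i|\le3^\rho$.

The cocycle $\psi[a]=a$ gives $\sum\mu_iM^{i-1}=0$, so $M$ divides the first nonzero $\mu_i$. Hence $3^\rho\ge M$, as required. ∎

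## 5. Proof of Theorem 3

### 5.1 The positive cases

In this subsection all complexes are based and have efficient differentials.

Call an efficient operator *small* if its image in degree $k$ lies in the span of a set of basis elements that can be listed in time polynomial in $k$. Sums of small operators are small. So are composites, in either order, of a small operator with an efficient one.

Call $C$ *good* if $1-[d,H]$ is small for some efficient $H$. By Lemma 5, it suffices to prove that $C(K(\mathbb Z^r\times\mathbb Z/2^e,1))$ is good.

**Lemma 6.**

(i) Let $a:C\to C'$ and $b:C'\to C$ be efficient chain maps with $1-ba=[d,K]$, where $K$ is efficient. If $C'$ is good, so is $C$.

(ii) Suppose $C$ has a filtration of fixed finite length $\ell$ by subcomplexes spanned by efficiently recognizable sets of basis elements. If the successive quotients are good, so is $C$.

*Proof.* For (i), if $H'$ works for $C'$, take $K+bH'a$.

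For (ii), let $H_0$ be the direct sum of the homotopies of the quotients. Then $\varphi=1-[d,H_0]$ is the sum of a small operator and an efficient operator that strictly lowers the filtration. Hence $\varphi^\ell$ is small. Moreover,
$$1-\varphi^\ell=[d,H_0(1+\varphi+\dots+\varphi^{\ell-1})].\qquad∎$$

**Cyclic 2-groups.** The trivial group is immediate. Let $G=\langle t\rangle$ have order $2^e$ with $e\ge1$, and let $G_2$ be its subgroup of order 2. We reduce to $G_2$, in the spirit of Carlson's induction from elementary abelian subgroups [Cn].

Let $\mathcal F=C(\langle G\rangle)$ be the normalized bar resolution. Choose a $G_2$-equivariant map $\rho:G\to G_2$. The prism $\Pi(\rho,\mathrm{id})$ descends to $\mathcal F/G_2$. It deforms the identity to a map into $C(K(G_2,1))$, which has one basis element in each degree. So $\mathcal F/G_2$ is good.

Let $\nu$ be the sum of the $2^{e-1}$ elements of $G/G_2$. Let $\mathcal P$ be the complex with $\mathbb Z[G/G_2]$ in degrees $0,\dots,2e-1$, and with differential $t-1$ from odd degrees and $\nu$ from positive even degrees.

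Let $\mathcal W$ be the periodic free resolution of $G$. It has one generator $w_j$ in each degree, and its differentials are $t-1$ and the norm of $G$. The norm acts on $\mathcal P$ as $2\nu$. Define a $G$-map $\mathcal W\to\mathcal P$ by
$$w_j\mapsto2^{\lfloor j/2\rfloor}\ \ (j\le2e-2),\qquad w_{2e-1}\mapsto2^{e-1}-\nu,\qquad w_j\mapsto0\ \ (j\ge2e).$$
This is a chain map; in the top degrees the required identities are $(t-1)\nu=0$ and $2\nu(2^{e-1}-\nu)=0$. Composing with a comparison map $\mathcal F\to\mathcal W$ gives an augmentation-preserving $G$-chain map $s:\mathcal F\to\mathcal P$. It vanishes above degree $2e-1$, so it is given by a fixed finite table.

Filter the coinvariant complex $C'=(\mathcal F\otimes\mathcal P)/G$ by the degree in $\mathcal P$. The quotients are shifts of $\mathcal F/G_2$, so $C'$ is good. The Alexander–Whitney formula
$$a(x_0,\dots,x_k)=\sum_i(x_0,\dots,x_i)\otimes s(x_i,\dots,x_k)$$
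defines an efficient chain map $\mathcal F/G\to C'$. The augmentation of $\mathcal P$ gives an efficient chain map $b$ with $ba=1$. By Lemma 6(i), $\mathcal F/G=C(K(G,1))$ is good.

**Adding a factor $\mathbb Z$.** Suppose that $A=C(K(\pi',1))$ is good. We show that $C(K(\mathbb Z\times\pi',1))$ is good. By Proposition 4 and Lemma 6(i), it suffices to treat $C(J)$. The simplices of diameter 0 span a copy of $A$. By Lemma 6(ii), it suffices to treat $B=C(J)/A$.

Let $\hat C=C(\langle\{0,1\}\times\pi'\rangle/\pi')$. The simplices with constant first coordinate span two copies $A_0,A_1$ of $A$, and $B=\hat C/(A_0\oplus A_1)$. Let $q$ be the quotient map and $\iota$ the section given by the bases. Put
$$\eta=d\iota-\iota d:B\to A_0\oplus A_1 .$$
The prism $c=\Pi(\varepsilon,\mathrm{id})$ on $\hat C$ satisfies $[d,c]=1-\varepsilon$, and $q\varepsilon=0$. Therefore
$$1_B=q[d,c]\iota=[d,qc\iota]+(qc)\eta .$$
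Both $\eta$ and the restriction of $qc$ to $A_0\oplus A_1$ anticommute with $d$. So they are chain maps to and from the suspension of $A_0\oplus A_1$, which is good. Lemma 6(i) shows that $B$ is good.

Induction on $r$ completes the positive cases.

### 5.2 The negative cases

We adapt the random-cocycle argument that Avvakumov and Karasev [AK] used for simplicial cell complexes. In our setting faces can cancel or degenerate, which requires additional arguments.

**Lemma 7.** Suppose there is a probability distribution on a set of $\ell$-cocycles of $X$ with coefficients in $\mathbb F_p$ such that:

- every cup product of members of the set is nonzero in cohomology;
- on each $\ell$-simplex, a random member vanishes with probability at least $1/(p+1)$.

Then, for every reduction of $C(X)$, the chains in $g(E_{t\ell})$ together involve at least $(1+1/p)^t$ simplices.

*Proof.* Let $\Sigma$ be this set of simplices. A cocycle $\alpha$ vanishing on $\Sigma$ is a coboundary, since $\alpha=\alpha(gf+dh+hd)=(\alpha h)d$. So the product of $t$ independent random members is always nonzero somewhere on $\Sigma$.

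Its value on a given simplex is a product of $t$ independent values on faces. This is nonzero with probability at most $(p/(p+1))^t$. The union bound finishes the proof. ∎

The hypotheses are preserved by pullback along a simplicial retraction, so we may replace $\pi$ by a direct summand. They hold in each of the following situations.

**(A)** *There are cocycles $x,y$ of the same positive degree whose classes generate a polynomial ring in two variables.* Take $ax+by$ with $(a,b)$ uniform in $\mathbb F_p^2\setminus\{0\}$. On any simplex, at least $p-1$ of these $p^2-1$ cocycles vanish.

**(B)** *There is an $\ell$-cocycle $y$, with all powers nonzero in cohomology, that vanishes on every simplex $\tau$ with $d\tau\equiv0\pmod p$.* Take $y+\delta c$, where $c$ has independent uniform values on the nondegenerate $(\ell-1)$-simplices. Its value on $\tau$ is uniform if $d\tau\not\equiv0$, and zero otherwise.

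If $(\pi,m)$ is not one of the positive cases, then $\pi$ has a direct summand covered by one of the following four cases.

1. **$\mathbb Z/p^e$ with $e\geq1$ and $m\ge2$, or $\mathbb Z$ with $m\ge3$.** For $\mathbb Z$, take $p=2$. By Serre [S] and Cartan [Ca], the mod $p$ cohomology contains a polynomial algebra on infinitely many homogeneous generators. Suitable powers of two of them satisfy (A).
2. **$\mathbb Z/2^a\times\mathbb Z/2^b$ with $a,b\ge1$ and $m=1$.** The nonzero mod 2 classes of degree 2 of the two factors satisfy (A).
3. **$\mathbb Z/p^e$ with $p$ odd, $e\ge1$ and $m=1$.** Let $y$ represent the polynomial generator of degree 2. For nonzero $a,b$, the coefficient of $[a]$ in $d[a|b]=[b]-[a+b]+[a]$ is 1 or 2. So (B) holds.
4. **$\mathbb Z$ with $m=2$.** Take $p=5$, and let $y$ be the cup square of the fundamental cocycle. All its powers are nonzero in cohomology. For a 4-simplex $u$, the coefficients of $du$ have absolute value at most 3, so $du\equiv0\pmod5$ implies $du=0$. Since $y(u)=u_{012}u_{234}$, condition (B) follows from the next lemma.

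**Lemma 8.** If a 4-simplex $u$ of $K(\mathbb Z,2)$ has $du=0$ in the normalized chain complex, then $u_{012}u_{234}=0$.

*Proof.* Write a 3-simplex as the list of its values on $012,013,023,123$. The degenerate ones are $(0,0,t,t)$, $(0,t,t,0)$ and $(t,t,0,0)$. Call a 3-simplex *full* if its first and last entries are both nonzero. Full simplices are nondegenerate.

Suppose that $a=u_{012}$ and $b=u_{234}$ are both nonzero. Put $x=u_{023}$, $y=u_{124}$ and $z=u_{123}$. The cocycle equations give $u_{013}=a+x-z$ and $u_{134}=b+y-z$. The first and last entries of the five faces are therefore:

| $\partial_0u$ | $\partial_1u$ | $\partial_2u$ | $\partial_3u$ | $\partial_4u$ |
|---|---|---|---|---|
| $(z,b)$ | $(x,b)$ | $(a+x-z,\ b+y-z)$ | $(a,y)$ | $(a,z)$ |

Since $du=0$, the full faces of even index and the full faces of odd index form equal multisets.

Suppose $z\ne0$. Then $\partial_0u$ and $\partial_4u$ are full. They must match $\partial_1u$ and $\partial_3u$ in some order, and $\partial_2u$ cannot be full. Either matching gives $x=y=z$. But then $\partial_2u$ has entries $(a,b)$ and is full, a contradiction.

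Suppose $z=0$. Then $\partial_0u$ and $\partial_4u$ are not full. If $x\ne0$, then $\partial_1u=\partial_2u$, which gives $x=a+x$. This is impossible, so $x=0$, and in the same way $y=0$. Now $\partial_2u$ is the only full face, again a contradiction. ∎

In all four cases Lemma 7 gives the exponential lower bound. A fully polynomial reduction would involve only polynomially many simplices in $g(E_k)$. This completes the proof of Theorem 3. ∎

The lower bounds in §4.3 and §5.2 use only the identity $[d,h]=1-gf$ for chain maps $f,g$. They therefore also hold for arbitrary chain homotopy equivalences, including those given by the strong equivalences used in effective homology.
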